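\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\CI{{\cal I}}
\def\CL{{\cal L}}
\def\CN{{\cal N}}
\def\CO{{\cal O}}
\def\CZ{{\cal Z}}
\newcommand{\p}{\partial}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\LARGE\bf Exact Membrane Dynamics at Order $v^4$ in\\[3mm]
$\CN=6$ Chern-Simons Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm
\centerline{\bf Abstract}
\medskip
We determine the four-derivative effective action on the whole moduli space of the three-dimensional $\CN=6$ Chern-Simons theory with gauge group $U(N+M)_k\times U(N)_{-k}$, exactly in $N$, $M$ and $k$. It is the sum of the two-body supergravity potential over all pairs of membranes and their $\Z_k$ images, plus a one-body term due to the fractional membranes. For a probe in front of $N$ sources at the origin, the coefficient of $|v|^4/4\pi|z|^6$ is $N+M(k-M)/2k$. Thus the $v^4$ term is one-loop exact in the ABJM model at every level, while for unequal ranks it has a two-loop correction and no other. The coefficient reproduces the dependence of the M2 Maxwell charge on $N$ and $M$.

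\newpage

\section{Introduction}

The $\CN=6$ Chern-Simons-matter theory with gauge group $U(N+M)_k\times U(N)_{-k}$, $0\le M\le k$, is believed to describe $N$ membranes on $\C^4/\Z_k$ together with $M$ fractional membranes at the fixed point. The case $M=0$ is the ABJM model~\cite{ABJM}, and the general case is the ABJ model~\cite{ABJ,HLLLP}. Slowly moving membranes interact through a potential quartic in their velocities. To obtain this potential from the gauge theory is a direct test of the correspondence.

For $\CN=8$ Yang-Mills theory the test has been completed. There the $v^4$ term is a one-loop term plus a series of monopole instantons, and supersymmetry fixes the series~\cite{PP,DS,PSS,HKS}.

Less is known for $\CN=6$. Early discussions of the effective action include~\cite{BT}. Baek, Hyun, Jang and Yi~\cite{BHJY} studied at one loop a probe in the ABJM model with all sources at the origin, and asked whether there is a non-renormalization theorem at generic $k$. Baek, Hyun and Yi~\cite{BHY} then showed that supersymmetry fixes the eight-fermion terms of this probe up to an overall constant. They took this to suggest one-loop exactness, but their equations allow the constant to be any function of $N$ and $k$. For sources away from the origin, Hosomichi et al.~\cite{Inst} matched the action of monopole instantons with supergravity, and left the coefficients of both the perturbative and the instanton terms as an open problem. Schwarz~\cite{Schwarz} has conjectured that the probe brane action describes the moduli space effective action.

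In this paper we find the complete four-derivative action for all $N$, $M$ and $k$. For membranes at $z_i\in\C^4$ with velocities $v_i$, and with $\omega=e^{2\pi i/k}$, it reads
\beq\label{main}
\CL=\frac{k}{2\pi}\sum_i|v_i|^2
+\frac{1}{4\pi k}\sum_{i<j}\sum_{l=0}^{k-1}\frac{|v_i-\omega^lv_j|^4}{|z_i-\omega^lz_j|^6}
+\frac{M(k-M)}{8\pi k}\sum_i\frac{|v_i|^4}{|z_i|^6}+\CO(v^6)\,.
\eeq
There are no further perturbative or non-perturbative corrections at this order, and in particular no three-body forces. Taking $N+1$ membranes and sending $N$ of them to the origin, we get
\beq\label{probe}
\CL_{\rm probe}=\frac{k}{2\pi}|v|^2+\frac{1}{4\pi}\Big(N+\frac M2-\frac{M^2}{2k}\Big)\frac{|v|^4}{|z|^6}+\CO(v^6)\,.
\eeq
For $M=0$ this answers the question of~\cite{BHJY}. For $M\neq0$ it shows that $\CN=6$ supersymmetry does not by itself imply one-loop exactness.

The derivation has three steps. Supersymmetry makes the four-derivative couplings harmonic functions, so that they are fixed by their singularities. The singularity at the orbifold point is then related to the metric on the Higgs branch of a mass-deformed theory, which can be found exactly by localization. Two universal constants remain, and a short one-loop computation gives both. We work at the level of rigor of effective field theory and use three published inputs, each stated where it is needed: the vacuum structure of the model, the classification of supersymmetric deformations~\cite{CDI}, and the topological sector on $S^3$. The use of the classification to prove non-renormalization theorems is due to~\cite{CDI,CDY}; see also~\cite{LSWY}. To our knowledge the relation to the mass-deformed metric is new.

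Section 2 collects the predictions of supergravity. In section 3 we solve the constraints of supersymmetry, and in section 4 we do the one-loop computation. Section 5 determines the one-body term and contains the final result with its checks. We conclude in section 6. Appendix A proves the uniqueness of the massive action, appendix B contains the heat kernel coefficients, and appendix C evaluates the matrix integral.

\section{Predictions of supergravity}

Parallel static membranes produce the metric $ds^2=h^{-2/3}dx^\mu dx_\mu+h^{1/3}dX^IdX^I$, where $h$ is harmonic on $\R^8$. A unit source at distance $r$ contributes $32\pi^2l_p^6/r^6$ to $h$. In the static gauge a probe has the bosonic Lagrangian
\[
\CL=-\frac{T_2}{h}\Big(\sqrt{-\det(\eta_{\mu\nu}+h\,\p_\mu X^I\p_\nu X^I)}-1\Big)\,,\qquad T_2=\frac{1}{4\pi^2l_p^3}\,.
\]
As in~\cite{BHJY} we set $X^A+iX^{A+4}=2\sqrt{\pi kl_p^3}\,z^A$. We also define
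\[
K[z]=2G_{\mu\nu}G^{\mu\nu}-(G^\mu{}_\mu)^2\,,\qquad G_{\mu\nu}={\rm Re}\,(\p_\mu z^A\p_\nu\bar z_A)\,,
\]
so that $K=|v|^4$ when $z$ depends only on time. For sources at $z_j$ and their images,
\beq\label{sugra}
\CL=-\frac{k}{2\pi}|\p z|^2+\frac{1}{4\pi k}\sum_j\sum_{l=0}^{k-1}\frac{K[z]}{|z-\omega^lz_j|^6}+\cdots\,.
\eeq

The supermembrane action~\cite{BST} in this background has sixteen supersymmetries. Its part linear in $h$ is therefore invariant, on shell, under the supersymmetry of the free multiplet. For a single source at the origin we call this invariant
\beq\label{I}
\CI[z]=\frac{K[z]}{|z|^6}+{\rm fermions}\,,\qquad \CI[\lambda z]=|\lambda|^{-2}\,\CI[z]\,.
\eeq
Our derivation uses supergravity only as a way of writing down this functional.

The orbifold point itself carries membrane charge. The total Maxwell charge is~\cite{BH,AHHO}
\beq\label{charge}
Q_{\rm M2}=N+\frac{M(k-M)}{2k}-\frac{1}{24}\Big(k-\frac1k\Big)\,.
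\eeq

\section{The $\CN=6$ theory on its moduli space}

\subsection{The model and its vacua}

We use the action of~\cite{BHJY}, with its overall factor $k/2\pi$, and let the scalars $Y^A$ be $(N+M)\times N$ matrices. In a vacuum they are diagonal with entries $z_i^A$, and the moduli space is $(\C^4/\Z_k)^N/S_N$. We work on the cover $\C^{4N}$ and normalize $z_i$ by the kinetic term $-\frac{k}{2\pi}|\p z_i|^2$. The canonical fields are $\phi_i=\sqrt{k/2\pi}\,z_i$.

We take the following standard description of the vacua~\cite{ABJM,ABJ} as an input.
\begin{itemize}
\item[(a)] Away from the loci $z_i=0$ and $z_i=\omega^lz_j$, the massless fields are $N$ free multiplets $(z_i^A,\psi_{iA})$, and everything else is gapped. The effective action is local, with real analytic coefficients.
\item[(b)] At a generic point of $z_i=0$, the low energy theory consists of free multiplets and the $U(M+1)_k\times U(1)_{-k}$ theory, which we call $T_{k,M}$.
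\item[(c)] At a generic point of $z_i=\omega^lz_j$, it consists of free multiplets and the $\CN=8$ fixed point of two membranes in flat space.
\end{itemize}
In case (c) a $U(2)\times U(2)$ subgroup is broken to its diagonal, the levels cancel, and the light fields are those of $\CN=8$ Yang-Mills theory~\cite{MP,ABJM}. We need only that the resulting fixed point does not depend on $k$, $M$ or $N$.

Effective actions are always understood modulo total derivatives and field redefinitions. Terms that can be removed in this way will be called trivial.

\subsection{Supersymmetric interactions}

As in~\cite{PSS,BHY}, give weight $0$ to a scalar, $\frac12$ to a fermion and $1$ to a derivative. A supercharge has weight $\frac12$, and an operator with $n$ fields and weight $\nu$ has dimension $\Delta=\frac n2+\nu$. By scale invariance, the part $S_\nu$ of the effective action with weight $\nu$ is homogeneous of degree $6-2\nu$ in the fields.

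Expand the action about a vacuum. The interactions of lowest weight must be invariant on shell under the free supersymmetry transformations, separately at each order in the fields. We call such operators invariants. They are the supersymmetric deformations of a free superconformal theory, and they are listed in section 3.1.6 of~\cite{CDI}.\footnote{We rely on the completeness of the lists of~\cite{CDI}. The assumptions behind it are explained in section 2 of that paper.} Apart from mass terms, an $\CN=6$ invariant has one of the following forms, where $O$ is a superconformal primary and $p,q\ge0$ are $SO(6)$ Dynkin labels:
\begin{itemize}
\item $Q^6O\in(0,p,0)$, with $O\in(0,p+4,0)$ and $\Delta_O=2+\frac p2$, or its conjugate;
\item $Q^8O\in(0,p,q)$, with $O\in(0,p+2,q+2)$ and $\Delta_O=2+\frac{p+q}2$;
\item $Q^{10}O$ or $Q^{12}O$, which have weight at least five.
\end{itemize}

In the first two cases the highest weight component of $O$ has $\Delta=h_1=h_2$, where $h_a$ are the Cartan charges of $SO(6)$. Every free field and every derivative has $\Delta\ge h_1$ and $\Delta\ge h_2$. Both bounds are saturated only by the undifferentiated scalars $u_i=z_i^1$ and $\tilde u^i=\bar z^i_4$. So there are no interactions of weight $\nu\le2$, and the moduli space is flat. The invariants of weight three and four are spanned by the $SU(4)$ rotations of
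\beq\label{inv}
\nu=3:\quad Q^6F(u)\ \ \hbox{and its conjugate}\,,\qquad\qquad \nu=4:\quad Q^8F(u,\tilde u)\,.
\eeq
Here $F$ is a polynomial, and $Q^6$ and $Q^8$ are the products of the supercharges that do not annihilate its arguments. Only monomials of degree at least $4$, or of bidegree at least $(2,2)$, contribute.

The invariants quartic in the fields are $SU(4)$ singlets. We denote their coefficients in the vacuum $z$ by $g^{ijrs}(z)$ for $\nu=3$ and by $f^{ij}{}_{rs}(z)$ for $\nu=4$. They are the coefficients of the four-point amplitudes at third and fourth order in momenta. A constant shift of the scalars commutes with $Q$. Re-expanding (\ref{inv}) about a shifted vacuum therefore gives
\[
g^{ijrs}=\frac{\p^4F}{\p u_i\,\p u_j\,\p u_r\,\p u_s}\,,\qquad
f^{ij}{}_{rs}=\frac{\p^4F}{\p u_i\,\p u_j\,\p\tilde u^r\,\p\tilde u^s}\,.
\]
This has two consequences. First, these maps are $SU(4)$ equivariant and injective on highest weight vectors, so an invariant is determined by its quartic couplings as functions of the vacuum. Second, $g$ is holomorphic, and $f$ is harmonic in the position of each membrane:
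\beq\label{harm}
\sum_{A=1}^4\frac{\p^2 f}{\p z_i^A\,\p\bar z^i_A}=0\qquad(\hbox{no sum over }i)\,.
\eeq
Both properties are evident for the representatives (\ref{inv}) and are preserved by $SU(4)$. Scale invariance makes $g$ and $f$ homogeneous of degree $-4$ and $-6$.

\subsection{Solution of the constraints}

We use the following form of the maximum principle. Let $D(z)$ be defined off the singular loci and homogeneous of degree $-n<0$. Suppose that for each $i$, with the other positions off the loci, $D$ extends to a harmonic function of $z_i$ on all of $\C^4$. Then $D=0$.

To see this, fix $z$ and take $R>\max_i|z_i|$. The maximum principle in $z_1$ bounds $|D(z)|$ by its value at some point with $|z_1|=R$. Repeat the step for $z_2$ with radius $2R$, and so on. The compact set $|w_i|=iR$ meets no singular locus, so
\[
|D(z)|\le\max_{|w_i|=iR}|D(w)|={\rm const}\times R^{-n}\,,
\]
which tends to zero as $R\to\infty$.

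\head{Weight three}
As a function of one $z_i$, the coupling $g$ is holomorphic on $\C^4$ minus finitely many points. These singularities are removable by Hartogs' theorem. Hence $g=0$ and $S_3=0$. It follows that $S_4$ is an invariant, and (\ref{harm}) holds for the exact couplings.

\head{Weight four, one membrane}
A harmonic function on $\R^8\setminus\{0\}$ that is homogeneous of degree $-6$ is a multiple of $|z|^{-6}$. So in any $\CN=6$ superconformal theory with a single multiplet on its moduli space, the weight four term is a multiple of $\CI$. This is the uniqueness found from the eight-fermion terms in~\cite{BHY}. We define two constants by
\beq\label{defs}
T_{k,M}:\ \ \frac{c(k,M)}{4\pi}\,\CI[z]=\frac{k\,c(k,M)}{8\pi^2}\,\CI[\phi]\,,\qquad
\hbox{two membranes}:\ \ \frac{\beta}{8\pi^2}\,\CI[\phi_1-\phi_2]\,.
\eeq
By (c), $\beta$ is a pure number.

\head{Weight four, many membranes}
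The combination $z_i-\omega^lz_j$ is again a free $\CN=6$ multiplet. Thus
\beq\label{general}
\CL_4=\frac{\beta}{4\pi k}\sum_{i<j}\sum_{l=0}^{k-1}\CI[z_i-\omega^lz_j]+\frac{c(k,M)}{4\pi}\sum_i\CI[z_i]
\eeq
is an invariant. We claim that it is the exact weight four Lagrangian.

Let $D$ be the difference between an exact quartic coupling and the corresponding coupling of (\ref{general}). Approach a generic point of a singular locus, and let $d$ be the distance to the locus. At the scale $d^2$ the theory is the fixed point (b) or (c), deformed by irrelevant operators whose scale stays finite. The fixed point gives the $d^{-6}$ singularity defined by (\ref{defs}), and (\ref{general}) has the same singularity. The irrelevant operators bring additional positive powers of $d$. Hence $D=o(d^{-6})$.

An isolated singularity of a harmonic function on $\R^8$ that is weaker than $d^{-6}$ is removable. The maximum principle then gives $D=0$, which proves (\ref{general}). It remains to find $\beta$ and $c(k,M)$.

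\section{One-loop corrections}

Take the gauge group $U(N+M+1)_k\times U(N+1)_{-k}$ and put $N$ sources at the origin. According to (\ref{general}), the probe has the interaction $\frac1{4\pi}(\beta N+c)\,\CI[z]$. Since its form is known, any convenient background will determine the coefficient. We choose
\[
z^A=b(x)\,\delta^A_1\,,\qquad b>0\,,\qquad \Box b=0\,,
\]
for which $\CI=(\p b)^4/b^6$. Because $b$ is real it carries no current, and the diagonal gauge fields can be set to zero.

The fields that couple to $b$ at quadratic order are the off-diagonal blocks. They form $2N+M$ copies of a multiplet $(a_\mu,y^A,\psi_A)$. We use the unitary gauge $y^1=0$, whose Jacobian is ultralocal. Each copy then has the Lagrangian
\beq\label{quad}
\frac{2\pi}{k}\CL=\pm\epsilon^{\mu\nu\rho}a^\dagger_\mu\p_\nu a_\rho-b^2a_\mu^\dagger a^\mu
-\sum_{A=2}^4\big(|\p y^A|^2+b^4|y^A|^2\big)
+\sum_{A=1}^4i\psi^{\dagger A}\big(\gamma^\mu\p_\mu\pm b^2\big)\psi_A\,.
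\eeq
The signs depend on the copy and on $A$, and will play no role.

Following the treatment of the dilaton in~\cite{KS}, we absorb $b$ in the metric,
\[
\hat g_{\mu\nu}=b^4\eta_{\mu\nu}\,,\qquad y=b\,\hat y\,,\qquad\psi=b^2\hat\psi\,.
\]
Then (\ref{quad}) describes fields of unit mass in the metric $\hat g$. The scalar curvature $\hat R=-8b^{-5}\Box b$ vanishes, and there is no Weyl anomaly in three dimensions. The parity odd part of the effective action does not contribute, because $\hat g$ is conformally flat. The parity even part, in Euclidean signature, is
\beq\label{dets}
\Gamma_1=3\,\Tr\ln(\Delta_0+1)+\frac12\Big[\Tr\ln(\Delta_1+1)-\Tr\ln(\Delta_0+1)\Big]-2\,\Tr\ln(\Delta_{1/2}+1)\,.
\eeq
Here $\Delta_0$ and $\Delta_1$ are the Hodge Laplacians and $\Delta_{1/2}$ is the square of the Dirac operator. The bracket arises because the first order vector operator acts nontrivially only on co-exact forms.

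The terms without derivatives cancel, and those with two derivatives are proportional to $\hat R=0$. The four-derivative term is finite. In appendix B we find
\beq\label{oneloop}
\Gamma_1=-\frac{1}{32\pi}\int d^3x\sqrt{\hat g}\,\hat R_{\mu\nu}\hat R^{\mu\nu}=-\frac1{8\pi}\int d^3x\,\frac{(\p b)^4}{b^6}\,.
\eeq
Returning to Lorentzian signature and multiplying by $2N+M$, we obtain $\beta N+c\to N+\frac M2$ as $k\to\infty$. Since $\beta$ does not depend on $k$,
\beq\label{calib}
\beta=1\,,\qquad\lim_{k\to\infty}c(k,M)=\frac M2\,.
\eeq

For $M=0$ this agrees with (\ref{sugra}) in the static gauge. It differs from the one-loop result of~\cite{BHJY}, which contains a term $|v|^4\tau^2/|b_0|^2$ on the trajectory $b_0+v\tau$ and was matched to supergravity by a change of worldvolume coordinates. That term is the leading value of the two-derivative operator $({\rm Re}\,\bar b\cdot\dot b)^2/|b|^2$. It would curve the moduli space, so it is excluded by section 3.2. We have not traced the origin of the difference.

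\section{The exact one-body term}

Supersymmetry alone leaves $c(k,M)$ undetermined. We now relate it to a quantity that can be computed exactly.

\subsection{Mass deformation}

Regard $T_{k,M}$ as an $\CN=4$ theory. Its moduli split into a hypermultiplet $z_H=(z^1,z^2)$ and a twisted hypermultiplet $z_C=(z^3,z^4)$. The flavor symmetries $U(1)_H$ and $U(1)_C$ rotate their phases. Turn on the $\CN=4$ mass $\vec m$ for $U(1)_C$, normalized so that $z_C$ has mass $|\vec m|$.

For $|z|^2\gg|\vec m|$ there is still a local effective action for both $z_H$ and $z_C$. It can be expanded in $\vec m$, to which we give weight one. In appendix A we prove that
\beq\label{univ}
S(\vec m)=S_{\rm free}(\vec m)+k\,c(k,M)\,\Sigma(\vec m)+(\hbox{weight}\ge5)\,,
\eeq
where $\Sigma(\vec m)$, written in canonical fields, is the same functional for all $k$ and $M$. The reason is that any ambiguity would begin with an $\CN=4$ invariant of weight at most three. Such an invariant cannot both decay at infinity and be regular at $z_H=0$ and at $z_C=0$. Regularity there is required by (a), since the heavy fields have masses of order $|z_H|^2+|z_C|^2$.

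The Higgs branch $z_C=0$ survives the deformation. Its metric is corrected at relative order $|\vec m|^2/|\phi|^4$ by the terms of $\Sigma$ with two derivatives and two powers of $\vec m$. Terms of higher weight, and loops of the light fields, are suppressed by further powers of $|\vec m|/|\phi|^2$. So the leading curvature of the Higgs branch is $k\,c(k,M)$ times a universal tensor.

\subsection{The Higgs branch metric}

The Higgs branch is a four-dimensional hyperk\"ahler space, asymptotic to $\C^2/\Z_k$, with the triholomorphic isometry $U(1)_H$. Its metric therefore has the Gibbons-Hawking form~\cite{GH}
\[
ds^2=\frac1{4\pi}\Big[V\,d\vec x^{\,2}+V^{-1}(d\theta+{\cal A})^2\Big]\,,\qquad d{\cal A}=*dV\,,\qquad\theta\sim\theta+2\pi\,,
\]
where $\vec x/2\pi$ is the moment map. At $\vec m=0$ we have $V=k/2|\vec x|$ and $|\vec x|=|z_H|^2$. In general $V$ is harmonic at large $|\vec x|$ and symmetric about the direction of $\vec m$. After a shift of the origin that removes the dipole,
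\beq\label{V}
V=\frac{k}{2|\vec x|}+\kappa\,\frac{3(\vec m\cdot\vec x)^2-|\vec m|^2|\vec x|^2}{4|\vec x|^5}+\cdots\,.
\eeq

Pass to canonical variables by $\vec x\to\vec x/k$ and $\theta\to k\theta$. To this order the local metric then depends on the theory only through $k\kappa$. Its leading curvature is $k\kappa$ times a fixed nonzero tensor, that of the asymptotic Eguchi-Hanson metric. Comparison with (\ref{univ}) gives
\beq\label{link}
\kappa(k,M)=\gamma\,c(k,M)\,,
\eeq
with a constant $\gamma$ that is independent of $k$ and $M$.

The quadrupole moment $\kappa$ can be read from the chiral ring. Choose the complex structure in which $\vec m$ is a complex mass $m=m_1+im_2$. The holomorphic functions are generated by $Z=x_1+ix_2$ and by $X_\pm$, of charge $\pm1$ under $\p_\theta$, with a relation $X_+X_-=P(Z)$. In a Gibbons-Hawking space $\p_3\ln|X_\pm|=\pm V$. So $\ln|P(Z)|$ is minus the integral of $V$ along $x_3$, up to a constant. From (\ref{V}),
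\[
\ln|P(Z)|={\rm const}+k\ln|Z|-\frac\kappa2\,{\rm Re}\,\frac{m^2}{Z^2}+\cdots\,.
\]
If the roots of $P$ are $\lambda_am$, with mean $\bar\lambda m$, it follows that
\beq\label{var}
\kappa=\sum_{a=1}^k(\lambda_a-\bar\lambda)^2\,.
\eeq

\subsection{The deformed chiral ring}

At $m=0$ the Higgs branch chiral ring of $T_{k,M}$ is that of $\C^2/\Z_k$, namely $X_+X_-=Z^k$~\cite{ABJ,CMZ}. To find its deformation we use the following known facts about the theory on a unit $S^3$.
\begin{itemize}
\item Twisted Higgs branch operators on a great circle form an associative algebra~\cite{CLPY,BPR,DPY}. The mass $m$ for $U(1)_C$ deforms this algebra. When the radius is restored and sent to infinity, the algebra becomes the chiral ring with complex mass $m$.
\item Correlators are cyclic, up to the sign $(-1)^{2j}$ for an operator of R-spin $j$~\cite{DPY}. For $X_\pm$ this sign is $(-1)^k$.
\item Let $\zeta$ be the mass for $U(1)_H$, normalized so that $X_\pm$ have charge $\pm1$. Then $\p/\p\zeta$, acting on the partition function, inserts $2\pi iZ$~\cite{DPY,GPY,BP}.
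\end{itemize}
The normalization of $Z$ is fixed by the flavor Ward identity, in the same way for every theory. This identity and associativity give
\[
[Z,X_\pm]=\pm iX_\pm\,,\qquad X_\pm X_\mp=P\big(Z\mp\tfrac i2\big)\,,
\]
where $P$ has degree $k$. Cyclicity, applied to $X_+\,g(Z+\frac i2)X_-$, implies that for every polynomial $g$
\beq\label{trace}
\big\langle(gP)(Z-\tfrac i2)\big\rangle=(-1)^k\big\langle(gP)(Z+\tfrac i2)\big\rangle\,.
\eeq

Let $\rho_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$, with $\rho_0$ empty. In appendix C we reduce the partition function to
\beq\label{Z}
\CZ\propto\frac1{\cosh\pi m}\int dx\,e^{2\pi i\zeta x}\,w(x)\,,\qquad
w(x)=\prod_{a=1}^k\frac1{2\cosh\pi(x-y_a)}\,,
\eeq
where
\beq\label{roots}
\{y_a\}=\Big\{\frac{is}k:\ s\in\rho_{k-M}\Big\}\cup\Big\{-m+\frac{is}k:\ s\in\rho_M\Big\}\,.
\eeq
So at $\zeta=0$ we have $\langle g(Z)\rangle\propto\int dx\,w(x)g(x)$.\footnote{A contact term $\zeta m$ would shift all roots of $P$ equally and leave (\ref{var}) unchanged. A Chern-Simons contact term $\zeta^2$ is absent, since (\ref{Z}) is real at $m=0$ up to a constant phase.}

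The weight determines $P$, as in the theory of twisted traces~\cite{EKRS}; see~\cite{Santilli} for such traces in Chern-Simons-matter theories. Since $w(x+i)=(-1)^kw(x)$, equation (\ref{trace}) says that
\[
\oint dy\,\frac{g(y)P(y)}{\prod_a2\sinh\pi(y-y_a)}=0
\]
around the strip $|{\rm Im}\,y|<\frac12$. For real $m\ne0$ the $y_a$ are $k$ distinct points, and they are the only poles in the strip. Choosing $g$ to vanish at all of them but one, we find $P(y_a)=0$. Hence $P(y)\propto\prod_a(y-y_a)$.

The imaginary parts in (\ref{roots}) are inversely proportional to the radius of the sphere. In flat space, therefore,
\beq\label{ring}
X_+X_-=Z^{k-M}(Z+m)^M\,,\qquad\kappa=M-\frac{M^2}{k}\,.
\eeq

\subsection{Summary of the results}

Let $k\to\infty$ at fixed $M$ in (\ref{link}). By (\ref{calib}) and (\ref{ring}), $\gamma=2$. Since $\gamma$ is universal,
\beq\label{c}
c(k,M)=\frac{M(k-M)}{2k}
\eeq
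for all $0\le M\le k$. The exact effective Lagrangian, up to terms of weight five and higher, is
\beq\label{final}
\boxed{\;\CL=\CL_{\rm free}+\frac1{4\pi k}\sum_{i<j}\sum_{l=0}^{k-1}\CI[z_i-\omega^lz_j]+\frac{M(k-M)}{8\pi k}\sum_i\CI[z_i]\;}
\eeq
For bosonic configurations that depend only on time this is (\ref{main}). We now compare it with facts that were not used in the derivation.

\head{Dualities}
The coefficient (\ref{c}) vanishes for the free theory $T_{k,0}$. It is invariant under $M\to k-M$, as the duality of~\cite{ABJ} requires.

A sharper test comes from the equivalence of $T_{2,1}$ with the interacting sector of the $U(2)_1\times U(2)_{-1}$ theory~\cite{ABJ,ACP}. In the latter, set $z_1=-z_2=z$. The two-body term of (\ref{final}) gives
\[
\CL=-\frac{2}{2\pi}|\p z|^2+\frac1{4\pi}\CI[2z]=-\frac{2}{2\pi}|\p z|^2+\frac1{16\pi}\CI[z]\,.
\]
This is the Lagrangian of $T_{2,1}$ with $c(2,1)=\frac14$, in agreement with (\ref{c}). The one-loop value $\frac12$ would fail this test.

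\head{Supergravity}
For static sources the two-body terms are exactly (\ref{sugra}). For sources at the origin, the coefficient in (\ref{probe}) is
\[
N+\frac{M(k-M)}{2k}=Q_{\rm M2}(N,M,k)-Q_{\rm M2}(0,0,k)\,.
\]
The curvature term in (\ref{charge}) thus exerts no force at this order. It could not do so, because a single membrane on $\C^4/\Z_k$ with $M=0$ is free.

\head{Monopole instantons}
Consider a probe at $z$ and a static source at $z'$. Put $A=|z|^2+|z'|^2$ and $2z\cdot\bar z'=Be^{i\alpha}$ with $B\ge0$, and let $\mu=\sqrt{A^2-B^2}$ and $\varrho=(A-\mu)/B$. Apply $\frac12\p_A^2$ to the series $(A-B\cos\alpha)^{-1}=\mu^{-1}\sum_n\varrho^{|n|}e^{in\alpha}$ and average over the images. The result is
\[
\frac1k\sum_{l=0}^{k-1}\frac1{|z-\omega^lz'|^6}=\sum_{n\in k\Z}\varrho^{|n|}e^{in\alpha}\,\frac{(n^2-1)\mu^2+3|n|A\mu+3A^2}{2\mu^5}\,.
\]
Here $\mu$ is the W-boson mass. For parallel vevs $\varrho$ is the ratio of their magnitudes, and $\varrho^k$ is the instanton weight found in~\cite{Inst}. The term $n=0$ is independent of $k$, so this coupling is one-loop exact in perturbation theory. The other terms give the prefactors of all the instanton sectors. In each sector the prefactor is a quadratic polynomial in $k$, so the loop expansion terminates.

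\section{Conclusion}

We have obtained the four-derivative action of the ABJM and ABJ models at every point of the moduli space, for finite ranks and level. In the ABJM model it coincides with the action of membranes exchanging linearized supergravity fields on $\C^4/\Z_k$, including all instanton corrections. In the ABJ model there is in addition a one-body term. Its two-loop part $-M^2/2k$ has a simple origin in the mass-deformed theory. The mass displaces $M$ of the $k$ Gibbons-Hawking centers, and their quadrupole moment must be measured from the common center of charge.

Some questions remain. The two-loop term could be checked by Feynman diagrams. On the gravity side, our result predicts that curvature corrections cancel the force due to the shift $-\frac1{24}(k-\frac1k)$ in (\ref{charge}); we have not verified this in eleven dimensions. Finally, our argument does not extend to the $v^6$ term, because $\CN=6$ supersymmetry allows the unconstrained invariants $Q^{12}O$ at weight six.

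\section*{Appendix}

\subsection*{A. Uniqueness of the massive action}

Apart from mass terms, the $\CN=4$ invariants are the following (section 3.1.4 of~\cite{CDI}), where $(p;q)$ are Dynkin labels of $SU(2)\times SU(2)$:
\begin{itemize}
\item $Q^4O$, with $O\in(p+4;0)$ or $(0;p+4)$ and $\Delta_O=2+\frac p2$;
\item $Q^6O$, with $O\in(p+2;q+2)$ and $\Delta_O=2+\frac{p+q}2$;
\item $Q^8O$, which has weight at least four.
\end{itemize}
As in section 3.2, the highest weight component of $O$ in the first two cases contains only undifferentiated scalars. So the invariants of weight two and three are spanned by the R-symmetry rotations of
\beq\label{n4}
Q^4F(z^1,\bar z_2)\,,\qquad Q^4F(z^3,\bar z_4)\,,\qquad Q^6F(z^1,\bar z_2,z^3,\bar z_4)\,.
\eeq
They are determined by their quartic couplings, which are R-symmetry singlets given by fourth derivatives of $F$. The couplings of the first type are independent of $z_C$, and those of the second type are independent of $z_H$. Those of the third type are harmonic in $z_C$.

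Let $W$ be a functional of total weight $\nu=3$ or $4$, polynomial in $\vec m$, regular on $\C^4\setminus\{0\}$ and homogeneous of degree $6-2\nu$ in the fields. Suppose that it is invariant on shell under the supersymmetry of the free massive theory. We claim that if $W$ is trivial at $\vec m=0$, then it is trivial.

Suppose not. By subtracting total derivatives and multiples of the massive field equations, we can arrange that $W$ begins at order $m^j$, $j\ge1$, with a nontrivial coefficient $W_j$. This can be done globally, since $\C^4\setminus\{0\}$ has no cohomology in degrees one to three. Then $W_j$ is an $\CN=4$ invariant of the massless free theory, of weight $\nu-j\le3$.\footnote{The variation of $W$ is a multiple $\eta\cdot E$ of the field equations. A term in $\eta$ of order lower than $m^j$ would be a symmetry of the massless free action, of degree $5-2\nu<0$ in the fields. Nontrivial symmetries of free fields in three dimensions are affine in the fields, so such a term can be dropped. The same remark applies to the differences between local choices of the field redefinition.} Its quartic couplings are regular on $S^7$ and homogeneous of degree $2-2\nu$. They are therefore bounded by a constant times $|z|^{2-2\nu}$. We go through the possibilities.
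\begin{itemize}
\item A coupling that is independent of $z_C$ vanishes, as one sees by sending $z_C\to\infty$. The same holds with $z_H$ in place of $z_C$.
\item A coupling of the third type in (\ref{n4}), at fixed $z_H\ne0$, is harmonic on all of $\C^2$ and tends to zero at infinity. It vanishes by Liouville's theorem.
\item A mass term has a constant coefficient. This coefficient is also homogeneous of degree $4-2\nu<0$, so it vanishes.
\end{itemize}
Thus $W_j$ is trivial, and this contradiction proves the claim.

Now consider the effective action of $T_{k,M}$. At total weight $\nu\le2$, an ambiguity in the dependence on $\vec m$ would begin with an invariant of weight at most one, that is, with a mass term. The mass terms are fixed by the central charge in the supersymmetry algebra. So this part of the action is $S_{\rm free}(\vec m)$.

Next, $S_3(\vec m)$ is invariant and vanishes at $\vec m=0$, so it is trivial. Then $S_4(\vec m)$ is invariant, and by (\ref{defs}) it equals $\frac{kc}{8\pi^2}\int\CI[\phi]$ at $\vec m=0$. For two theories, the combination $k'c'S_4-kc\,S_4'$ vanishes at $\vec m=0$ and is therefore trivial. Taking the primed theory to be any fixed one with $c'\ne0$, which exists by (\ref{calib}), we obtain (\ref{univ}).

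\subsection*{B. Heat kernel coefficients}

For an operator $\Delta=-(\nabla^2+E)$ with bundle curvature $\Omega_{\mu\nu}$, the four-derivative part of the determinant is
\[
\Tr\ln(\Delta+1)\Big|_{4}=-\int_0^\infty\frac{ds}{s}\,\frac{s^2e^{-s}}{(4\pi s)^{3/2}}\int\!\sqrt{\hat g}\;a_2=-\frac1{8\pi}\int\!\sqrt{\hat g}\;a_2\,.
\]
When $\hat R=0$, and up to total derivatives~\cite{Vass},
\[
a_2=\tr\Big[\frac1{180}\big(\hat R_{\mu\nu\rho\sigma}^2-\hat R_{\mu\nu}^2\big)+\frac12E^2+\frac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\Big]\,.
\]
In three dimensions $\hat R=0$ also implies $\hat R_{\mu\nu\rho\sigma}^2=4\hat R_{\mu\nu}^2$. In units of $\hat R_{\mu\nu}^2$ the traces are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & \tr\,{\bf 1} & \tr\,E^2 & \tr\,\Omega^2 & a_2\\ \hline
\Delta_0 & 1 & 0 & 0 & 1/60\\
\Delta_{1/2} & 2 & 0 & -1 & -1/20\\
\Delta_1 & 3 & 1 & -4 & 13/60
\end{array}
\]
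The combination in (\ref{dets}) is $\frac3{60}+\frac12\big(\frac{13}{60}-\frac1{60}\big)+\frac2{20}=\frac14$. This gives the first equality in (\ref{oneloop}).

For $\hat g_{\mu\nu}=b^4\delta_{\mu\nu}$ with $\Box b=0$, the Ricci tensor is
\[
\hat R_{\mu\nu}=-\frac{2\,\p_\mu\p_\nu b}{b}+\frac{6\,\p_\mu b\,\p_\nu b-2\,\delta_{\mu\nu}(\p b)^2}{b^2}\,,
\]
and so
\[
\sqrt{\hat g}\,\hat R_{\mu\nu}\hat R^{\mu\nu}=\frac{4(\p_\mu\p_\nu b)^2}{b^4}-\frac{24\,\p^\mu b\,\p^\nu b\,\p_\mu\p_\nu b}{b^5}+\frac{24(\p b)^4}{b^6}\,.
\]
Let $J=\int(\p b)^4/b^6$. We use $(\p_\mu\p_\nu b)^2=\frac12\Box(\p b)^2$ and $\p^\nu b\,\p_\mu\p_\nu b=\frac12\p_\mu(\p b)^2$, and integrate by parts. The three terms give $40J$, $-60J$ and $24J$. Their sum $4J$ gives the second equality in (\ref{oneloop}).

\subsection*{C. The matrix integral}

One-dimensional integrals for the partition function of $T_{k,M}$ are known~\cite{AHS,Honda,BCJP}. We give a short derivation that includes both masses. The symbol $\propto$ drops nonzero factors that depend only on $k$ and $M$.

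The hypermultiplet has mass $\zeta/k$ and the twisted hypermultiplet has mass $m$. Localization~\cite{KWY} gives
\[
\CZ\propto\int d\nu\,d^{M+1}\mu\;e^{i\pi k(\sum_i\mu_i^2-\nu^2)}\,\Phi(\mu;\nu-\zeta/k)\,\Phi(\mu;\nu-m)\,,
\]
where
\[
\Phi(\mu;y)=\frac{\prod_{i<j}2\sinh\pi(\mu_i-\mu_j)}{\prod_i2\cosh\pi(\mu_i-y)}\,.
\]
As usual, the Fresnel integrals are defined by analytic continuation.

Write the numerator of $\Phi$ as $\det[e^{2\pi st_i}]$, with $t_i=\mu_i-y$ and $s\in\rho_{M+1}$. Adding neighboring columns produces factors of $2\cosh\pi t_i$. Thus $\Phi$ is a determinant with the $M$ columns $e^{2\pi st_i}$, $s\in\rho_M$, and one further column. That column is $1/(2\cosh\pi t_i)$ for even $M$ and $\frac12\tanh\pi t_i$ for odd $M$. Taking its Fourier transform, we find for $|{\rm Im}\,t_i|<\frac12$
\beq\label{FT}
\Phi(\mu;y)\propto\int\frac{dp\;e^{-2\pi ipy}}{2\cosh\pi(p+iM/2)}\,\chi_p(\mu)\,,\qquad
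\chi_p(\mu)=\det\big[e^{2\pi ip\mu_i},\ e^{2\pi s\mu_i}\big]_{s\in\rho_M}\,.
\eeq
For odd $M$ the pole at $p=0$ is cancelled by a zero of $\chi_p$.

Insert (\ref{FT}) for both factors of $\Phi$, with variables $p$ and $q$. The remaining integrals are Gaussian:
\begin{align*}
\int d^{M+1}\mu\;e^{i\pi k\sum_i\mu_i^2}\,\chi_p(\mu)\chi_q(\mu)&\propto e^{-i\pi(p^2+q^2)/k}\,\chi_q(\mu^*)\,,\qquad\mu^*=\Big(-\frac pk,\ \frac{is}k\Big)_{s\in\rho_M},\\
\int d\nu\;e^{-i\pi k\nu^2-2\pi i(p+q)\nu}&\propto e^{i\pi(p+q)^2/k}\,.
\end{align*}
The two phases combine to $e^{2\pi ipq/k}$. Since $M\le k$ we have $|{\rm Im}\,\mu^*_i|<\frac12$. The $q$ integral is then (\ref{FT}) again, and it equals $\Phi(\mu^*;-m-p/k)$ up to a constant. Hence
\[
\CZ\propto\frac1{2\cosh\pi m}\int\frac{dp\;e^{2\pi i\zeta p/k}}{2\cosh\pi(p+iM/2)}\prod_{s\in\rho_M}\frac{2\sinh\frac\pi k(p+is)}{2\cosh\frac\pi k(p+is+km)}\,.
\]
The dropped factor $\prod_{s<s'}2\sin\frac{\pi(s-s')}k$ is nonzero for $M\le k$.

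Finally, comparing zeros and growth at infinity shows that
\[
2\cosh\pi(p+iM/2)\propto\prod_{s\in\rho_M}2\sinh\frac\pi k(p+is)\prod_{s\in\rho_{k-M}}2\cosh\frac\pi k(p+is)\,.
\]
Setting $p=kx$ gives (\ref{Z}) and (\ref{roots}).

\end{document}
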